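\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fks}{\mathfrak{s}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\corank}{\mathrm{corank}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Null}{\mathrm{Null}}
\newcommand{\Tr}{\mathrm{Tr}}

\makeatletter
\renewcommand{\@makefnmark}{\mbox{\textsuperscript{}}}
\makeatother

\begin{document}
\title{A short proof of the supercharacter formula\\ for pattern groups and algebra groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
P. Diaconis and N. Thiem found a closed formula for the supercharacter values of pattern groups and, more generally, of algebra groups. This paper gives a short proof. Up to a scalar, each value is the mean of a square array whose rows and columns are either constant or of sum zero. The formula follows because a constant row crosses every constant column.
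\end{abstract}

\section{Introduction\protect\footnote{MSC 2020: 20C15 (05E10)}\protect\footnote{Keywords: supercharacters, superclasses, algebra groups, pattern groups}}

Let $\fkn$ be a finite dimensional nilpotent algebra over the finite field $\FF_q$, and let $H=1+\fkn$ be its algebra group. The basic example is the unitriangular group $U_n(\FF_q)$, whose irreducible characters have resisted classification. Andr\'e \cite{An95,An01} and Yan \cite{Ya01} replaced them by a coarser family, now called supercharacters, whose values are given by an explicit product (see also \cite{ADS04}).

Diaconis and Isaacs \cite{DI08} constructed supercharacters for every algebra group and expressed them as sums over orbits; \cite{An13,Pa16} contain later accounts. Diaconis and Thiem \cite{DT09} evaluated these sums. To $X\in\fkn$ and $\lambda\in\fkn^*$ they attach a square matrix $M$ and two vectors $a$ and $b$, and they prove that
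\begin{equation}\label{IntroFormula}
\chi^\lambda(1+X)=\begin{cases}\dfrac{\chi^\lambda(1)}{q^{\rank(M)}}\,\theta\bigl(\lambda(X)+b_0\cdot b\bigr), & \text{if $Mb_0=-a$ for some $b_0$, and $b\perp\Null(M)$,}\\[1ex] 0, & \text{otherwise,}\end{cases}
\end{equation}
where $\theta$ is a fixed nontrivial additive character of $\FF_q$. Their proof evaluates two nested character sums. The inner sum produces the condition on $a$. The outer sum runs over the solutions of a linear system; it is computed by factoring along a basis of $\Null(M)$, and produces the condition on $b$.

The present paper proves (\ref{IntroFormula}) without the outer sum. Arrange the numbers $\theta(\lambda(gXh))$, for $g,h\in H$, in a square array. Each row and each column is constant or sums to zero. The two conditions in (\ref{IntroFormula}) turn out to be mirror images: the first says that some column is constant, and the second that some row is constant. If either fails, the array sums to zero. If both hold, the constant row forces all constant columns to carry the same number, and it remains only to count them.

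The formula, the average over $H\times H$, and the cancellation within a column all come from \cite{DT09}, which is the closest earlier work. For $a=b=0$, the column count is also the familiar computation of the bias of a bilinear form (see, for example, \cite{Lo19}). The contribution here is the crossing argument. We have not seen it applied to this formula, although so elementary a device may well be known in other settings.

Section 2 fixes notation and recalls the definition of a supercharacter. Section 3 proves the formula for all algebra groups \cite[Theorem 6.1]{DT09}. Section 4 reads off the version for pattern groups \cite[Theorem 5.1]{DT09} and gives two examples. The proofs use only the definitions and elementary linear algebra.

\section{Background}

This section introduces the groups and rewrites the definition of a supercharacter as an average.

\subsection{Algebra groups and pattern groups}

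Let $\fkn$ be a nilpotent associative $\FF_q$-algebra with basis $v_1,\ldots,v_d$. Its \emph{algebra group} is $H=\{1+X\mid X\in\fkn\}$, with $(1+X)(1+Y)=1+X+Y+XY$. For $\phi,\eta\in\FF_q^d$, define $X_\phi\in \fkn$, $x_\phi\in H$ and $\lambda_\eta\in\fkn^*$ by
$$X_\phi=\phi_1v_1+\cdots+\phi_dv_d,\qquad x_\phi=1+X_\phi,\qquad \lambda_\eta(X_\phi)=\phi\cdot\eta,$$
where $\cdot$ is the dot product.

Call $J\subseteq\{(i,j)\mid 1\leq i<j\leq n\}$ \emph{closed} if it is a transitive relation. In that case the matrix units $e_{ij}$, for $(i,j)\in J$, are a basis of a nilpotent algebra, whose algebra group is the \emph{pattern group} $U_J$. Taking all pairs $i<j$ gives $U_n(\FF_q)$.

\subsection{Supercharacters}

Let $\theta:\FF_q^+\rightarrow\CC^\times$ be a nontrivial homomorphism. Its values sum to zero, and a nonconstant affine function $\FF_q^d\rightarrow\FF_q$ takes all values equally often. Hence
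\begin{equation}\label{Cancellation}
\sum_{u\in\FF_q^d}\theta(c+w\cdot u)=0\qquad\text{for $c\in\FF_q$ and $0\neq w\in\FF_q^d$.}
\end{equation}

The group $H$ acts on both sides of $\fkn^*$ by $(g\lambda h)(X)=\lambda(g^{-1}Xh^{-1})$. Following \cite{DI08} and \cite[Section 2.3]{DT09}, the \emph{superclass} of $1+X$ is $1+HXH$, and the \emph{supercharacter} of $\lambda\in\fkn^*$ is
\begin{equation}\label{Definition}
\chi^\lambda(1+X)=\frac{|\lambda H|}{|H\lambda H|}\sum_{\mu\in H\lambda H}\theta(\mu(X)).
\end{equation}
Write $\chi^\eta$ for $\chi^{\lambda_\eta}$. The right orbit $\lambda_\eta H$ consists of the functionals $Y\mapsto\lambda_\eta(Yx_t)$ with $t\in\FF_q^d$. These have coordinate vectors $\eta+N^\eta t$, where $(N^\eta)_{ij}=\lambda_\eta(v_iv_j)$. Thus
$$\chi^\eta(1)=|\lambda_\eta H|=q^{\corank(\eta)},\qquad\text{where}\qquad\corank(\eta)=\rank(N^\eta).$$
As $(g,h)$ runs over $H\times H$, the functional $g^{-1}\lambda_\eta h^{-1}$ visits each point of $H\lambda_\eta H$ equally often. So (\ref{Definition}) becomes
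\begin{equation}\label{Average}
\chi^\eta(x_\phi)=q^{\corank(\eta)}\cdot\frac{1}{q^{2d}}\sum_{s,t\in\FF_q^d}\theta\bigl(\lambda_\eta(x_sX_\phi x_t)\bigr).
\end{equation}

\noindent\textbf{Remark.} The proofs in \cite{DT09} start from (\ref{Average}) with $\overline{\theta}$ in place of $\theta$, so the theorems there have $\overline{\chi^\eta(x_\phi)}$ on the left. That convention exchanges the labels $\eta$ and $-\eta$. To adopt it, put a bar on the left side of (\ref{Average}) and of each formula for $\chi^\eta$ below; the proofs are unaffected.

\section{A supercharacter formula for algebra groups}

This section contains the main proof, followed by a restatement of the formula in terms of superclass representatives.

For $\phi,\eta\in\FF_q^d$, define a $d\times d$ matrix and two vectors by
\begin{equation}\label{Data}
(M_\phi^\eta)_{ij}=\lambda_\eta(v_iX_\phi v_j),\qquad (a_\phi^\eta)_i=\lambda_\eta(v_iX_\phi),\qquad (b_\phi^\eta)_j=\lambda_\eta(X_\phi v_j).
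\end{equation}
As in \cite{DT09}, $\phi$ \emph{meshes} with $\eta$ when
\begin{enumerate}
\item[(1)] $M_\phi^\eta b_0=-a_\phi^\eta$ for some $b_0\in\FF_q^d$, and
\item[(2)] $b_\phi^\eta\cdot u=0$ for all $u\in\Null(M_\phi^\eta)$.
\end{enumerate}

\begin{theorem}[Diaconis, Thiem]\label{AlgebraFormula}
For every algebra group $H$ and all $\phi,\eta\in\FF_q^d$,
$$\chi^\eta(x_\phi)=\begin{cases}\displaystyle q^{\corank(\eta)-\rank(M_\phi^\eta)}\,\theta(b_0\cdot b_\phi^\eta)\prod_{i=1}^d\theta(\phi_i\eta_i), & \text{if $\phi$ meshes with $\eta$,}\\ 0, & \text{otherwise,}\end{cases}$$
where $b_0$ is any solution in \textup{(1)}.
\end{theorem}

\begin{proof}
Write $M,a,b$ for $M_\phi^\eta,a_\phi^\eta,b_\phi^\eta$. By (\ref{Average}), $\chi^\eta(x_\phi)$ is $q^{\corank(\eta)}$ times the mean of the array
$$T(s,t)=\theta\bigl(\lambda_\eta((1+X_s)X_\phi(1+X_t))\bigr)=\theta(\phi\cdot\eta+s\cdot a+b\cdot t+s\cdot Mt),\qquad s,t\in\FF_q^d.$$
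By (\ref{Cancellation}),
\begin{center}
\begin{tabular}{l}
column $t$ is constant if $Mt=-a$, and sums to zero otherwise;\\
row $s$ is constant if $M^{\Tr}s=-b$, and sums to zero otherwise.
\end{tabular}
\end{center}
So (1) says that $T$ has a constant column. Since $\Null(M)^\perp$ is the image of $M^{\Tr}$, (2) says that $T$ has a constant row.

If (1) or (2) fails, then every column or every row sums to zero, and the mean is $0$.

If both hold, then a constant row crosses every constant column, so all constant columns carry the same entry $T(0,b_0)=\theta(\phi\cdot\eta+b\cdot b_0)$. They are indexed by $b_0+\Null(M)$, so they make up a fraction $q^{-\rank(M)}$ of the columns. The other columns sum to zero, and the mean is $q^{-\rank(M)}\theta(\phi\cdot\eta+b\cdot b_0)$.
\end{proof}

The crossing points single out the superclass representatives at which the factor $\theta(b_0\cdot b_\phi^\eta)$ can be dropped. Let
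$$\fks_\eta=\{Y\in\fkn\mid \lambda_\eta(\fkn Y)=\lambda_\eta(Y\fkn)=0\}.$$

\begin{corollary}\label{Values}
Let $\phi,\eta\in\FF_q^d$, and let $p$ be the characteristic of $\FF_q$.
\begin{enumerate}
\item[(a)] $\chi^\eta(x_\phi)\neq0$ if and only if $HX_\phi H$ meets $\fks_\eta$. For any $Y$ in the intersection,
$$\chi^\eta(x_\phi)=q^{\corank(\eta)-\rank(M_\phi^\eta)}\,\theta(\lambda_\eta(Y)).$$
\item[(b)] Each nonzero supercharacter value has the form $q^m\zeta$, with $m\in\mathbb{Z}_{\geq0}$ and $\zeta^p=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $Y=x_sX_\phi x_t$. Since $\fkn x_s=\fkn$, the condition $\lambda_\eta(\fkn Y)=0$ is equivalent to $\lambda_\eta(\fkn X_\phi x_t)=0$, that is, to $a+Mt=0$. In the same way, $\lambda_\eta(Y\fkn)=0$ is equivalent to $b+M^{\Tr}s=0$. Thus $Y\in\fks_\eta$ exactly when row $s$ and column $t$ of $T$ are both constant. The entry where they cross is $\theta(\lambda_\eta(Y))$.

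(b) Column $j$ of $M_\phi^\eta$ is $N^\eta$ applied to the coordinate vector of $X_\phi v_j$. Therefore $\rank(M_\phi^\eta)\leq\corank(\eta)$. The values of $\theta$ are $p$th roots of unity.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The data (\ref{Data}) agree with those of \cite[Section 6]{DT09}. Write $v_iv_j=\sum_k c_{ij}^kv_k$ and $(C_i)_{jk}=(C^j)_{ik}=c_{ij}^k$. On row vectors of coordinates, $C_i$ is left multiplication by $v_i$ and $C^j$ is right multiplication by $v_j$. Hence
$$(M_\phi^\eta)_{ij}=\phi C_iC^j\eta,\qquad (a_\phi^\eta)_i=\phi C_i\eta,\qquad (b_\phi^\eta)_j=\phi C^j\eta,$$
which are the definitions used there.
\item Corollary \ref{Values} (b) recovers \cite[Corollary 6.1]{DT09}.
\end{enumerate}

\section{A supercharacter formula for pattern groups}

This section specializes Theorem \ref{AlgebraFormula} to the basis of matrix units. The row and column reductions of \cite[Section 4]{DT09} are not needed.

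Let $J$ be closed, and index vectors and matrices by $J$. Write $(i_1,\ldots,i_r)\in\cP$ when each consecutive pair lies in $J$. For $\phi,\eta\in\FF_q^J$, put
\begin{equation}\label{PatternData}
\begin{gathered}
(M_\phi^\eta)_{(i,j),(k,l)}=\begin{cases}\phi_{jk}\eta_{il}, & \text{if $(i,j,k,l)\in\cP$,}\\ 0, & \text{otherwise,}\end{cases}\\
(a_\phi^\eta)_{(i,j)}=\sum_{k:\,(i,j,k)\in\cP}\phi_{jk}\eta_{ik},\qquad
(b_\phi^\eta)_{(j,k)}=\sum_{i:\,(i,j,k)\in\cP}\phi_{ij}\eta_{ik}.
\end{gathered}
\end{equation}
Meshing is again defined by (1) and (2). Since $e_{ij}e_{kl}=\delta_{jk}e_{il}$, the corank of $\eta$ is the rank of the matrix $(N^\eta)_{(i,j),(k,l)}=\delta_{jk}\eta_{il}$, which is called $M_R^\eta$ in \cite{DT09}.

\begin{theorem}[Diaconis, Thiem]\label{PatternFormula}
For every pattern group $U_J$ and all $\phi,\eta\in\FF_q^J$, the value $\chi^\eta(x_\phi)$ is zero unless $\phi$ meshes with $\eta$. In that case
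$$\chi^\eta(x_\phi)=q^{\corank(\eta)-\rank(M_\phi^\eta)}\,\theta(b_0\cdot b_\phi^\eta)\prod_{(i,j)\in\supp(\phi)\cap\supp(\eta)}\theta(\phi_{ij}\eta_{ij}),$$
where $b_0$ is any solution of $M_\phi^\eta b_0=-a_\phi^\eta$.
\end{theorem}

\begin{proof}
With $\phi$ extended by zero outside $J$,
$$e_{ij}X_\phi e_{kl}=\phi_{jk}e_{il},\qquad e_{ij}X_\phi=\sum_k\phi_{jk}e_{ik},\qquad X_\phi e_{jk}=\sum_i\phi_{ij}e_{ik}.$$
Applying $\lambda_\eta$ shows that (\ref{PatternData}) is (\ref{Data}) for the basis $\{e_{ij}\}$. Now use Theorem \ref{AlgebraFormula}.
\end{proof}

\subsection{Examples}

\subsubsection*{Example 1: A small array.}
In $U_4(\FF_3)$, take $X_\phi=e_{23}$, and let $\eta_{13}=\eta_{14}=\eta_{24}=1$ be the only nonzero entries of $\eta$. Then $\lambda_\eta(x_sX_\phi x_t)=s_{12}+t_{34}+s_{12}t_{34}$, with values
$$\begin{array}{c|ccc} & t_{34}=0 & t_{34}=1 & t_{34}=2\\ \hline
s_{12}=0 & 0 & 1 & \mathbf{2}\\
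s_{12}=1 & 1 & 0 & \mathbf{2}\\
s_{12}=2 & \mathbf{2} & \mathbf{2} & \mathbf{2}\end{array}$$
After $\theta$ is applied, the first two columns sum to zero, so the mean is $\theta(2)/3$. The form $\lambda_\eta(AB)=A_{12}(B_{23}+B_{24})+(A_{13}+A_{23})B_{34}$ has rank $2$. Hence $\corank(\eta)=2$ and $\chi^\eta(x_\phi)=3\,\theta(2)$.

\subsubsection*{Example 2: The unitriangular group.}
As in \cite[Section 5.1]{DT09}, the theorem contains the formula of Andr\'e and Yan for $U_n(\FF_q)$. Take the usual representatives, for which the matrices $(\phi_{ij})$ and $(\eta_{ij})$ have at most one nonzero entry in each row and column. Then $M_\phi^\eta$ and $N^\eta$ have the same property, and their ranks count their nonzero entries:
$$\corank(\eta)=\sum_{(i,l)\in\supp(\eta)}(l-i-1),\qquad \rank(M_\phi^\eta)=\sum_{(i,l)\in\supp(\eta)}n_{il},$$
where $n_{il}$ is the number of $(j,k)\in\supp(\phi)$ with $i<j<k<l$.

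Suppose $\phi_{jk}\eta_{ik}\neq0$ for some $i<j<k$. Then $(a_\phi^\eta)_{(i,j)}\neq0$. Row $(i,j)$ of $M_\phi^\eta$ vanishes, since a nonzero entry would have to lie in column $(k,k)$. So (1) fails. Symmetrically, (2) fails if $\phi_{ij}\eta_{ik}\neq0$ for some $i<j<k$. In both cases $\chi^\eta(x_\phi)=0$. If neither case occurs, then $a_\phi^\eta=b_\phi^\eta=0$, and
$$\chi^\eta(x_\phi)=\prod_{(i,l)\in\supp(\eta)}q^{\,l-i-1-n_{il}}\,\theta(\phi_{il}\eta_{il}).$$

\end{document}
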